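\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Examples}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ka}{\kappa}
\newcommand{\Ff}{F_{\mathrm{fin}}}

\begin{document}

\title[Curvature thresholds and volume comparison]{Sharp curvature thresholds and volume comparison for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller showed that a planar graph of non-positive curvature is infinite and locally tessellating. We determine how much positive curvature this theorem tolerates. Once trivial obstructions of degree at most two are excluded, it suffices that every finite connected set of vertices has total curvature less than $1/3$, and this constant is optimal. The optimal constants for face and corner curvature are $1/3$ and $2/3$. We also prove a converse: a planar graph is infinite and locally tessellating if and only if it is non-positively curved for some admissible choice of angles. Finally, we show that bounds on the vertex and face degrees allow a comparison with the regular tessellation, sphere by sphere and in both directions. This proves a conjecture of Keller and Peyerimhoff, without their assumption on the cut locus.
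\end{abstract}

\maketitle

\section{Introduction}

The combinatorial curvature of a planar graph is computed from the degrees of vertices and faces, and it controls much of the global geometry, see \cite{BP1,BP2,BGK,KP2,O} and the survey \cite{K2}. Most of this theory is formulated for tessellations. The main theorem of Keller \cite[Theorem~1]{K1} explains why little is lost by this: non-positive corner, vertex or face curvature, with mild side conditions in the last two cases, forces a planar graph to be infinite and locally tessellating.

Our first two results give this theorem its optimal form.
\begin{itemize}
\item[(1.)] The conclusion persists as long as the total vertex, face or corner curvature of connected sets stays below $1/3$, $1/3$ or $2/3$, respectively. None of these constants can be increased (Theorem~\ref{t:threshold} in Section~\ref{s:threshold}).
\item[(2.)] If the angles at the corners may be chosen freely, then non-positive curvature is necessary and sufficient for the conclusion (Theorem~\ref{t:char} in Section~\ref{s:char}).
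\end{itemize}
In (1.) we exclude vertices and faces of degree at most two, apart from vertices of degree two between unbounded faces. This restriction is necessary, and it follows from each set of hypotheses in \cite{K1}. The copy and paste method of \cite{K1}, developed further in \cite{BGK}, shows that a degenerate configuration produces some positive curvature. We replace it by an exact formula for the curvature inside a minimal degenerate configuration.

Several ingredients are classical. The Gauss-Bonnet formula for arbitrary angles comes from combinatorial group theory \cite{Ge,MW}, and it is well known that short cycles in the radial graph detect small separators, see \cite{MT}. A finite relative of (2.) is Tutte's theorem on convex drawings \cite{T}. The construction of angles in (2.) is modelled on the $2$-orientations of \cite{FOR} and on the flow argument of \cite{BS}.

Next, let $G_{p,q}$ be the regular tessellation with vertex degree $p$ and face degree $q$, where $1/p+1/q\le1/2$. The same Gauss-Bonnet formula leads to the following.
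\begin{itemize}
\item[(3.)] If all vertex degrees of a simple planar graph are at most $p$ and all face degrees are at most $q$, then every distance sphere is at most as large as in $G_{p,q}$. If the degrees are at least $p$ and $q$, then it is at least as large (Theorem~\ref{t:comp} in Section~\ref{s:comp}).
\item[(4.)] In the first case, the bottom of the essential spectrum is bounded above in terms of the growth rate of $G_{p,q}$ (Corollary~\ref{c:spec} in Section~\ref{s:spec}).
\end{itemize}
Statement (3.) replaces the upper bound $\log(p-1)$ for the exponential growth rate $\mu$ in \cite[Theorem~5]{K1} by the sharp bound $\mu(G_{p,q})$. Keller and Peyerimhoff conjectured this bound in \cite[Section~2.3]{KP1} for locally tessellating graphs without cut locus. It was proved in \cite{KP1,KP2} for tessellations without cut locus in which all faces have degree exactly $q$. The analogous comparison of Cheeger constants is due to Oh \cite{O}, who also works with the turning of paths and notes that his method is not suited to the growth rate. Our proof transplants lexicographically minimal geodesics from one graph to the other. The parallel walks that it uses are a form of the ladders of small cancellation theory \cite{MW}.

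Section~\ref{s:def} contains the definitions. Sections~\ref{s:threshold} and~\ref{s:char} prove (1.) and (2.), and Sections~\ref{s:comp} and~\ref{s:spec} prove (3.) and (4.).

\section{Definitions and Gauss-Bonnet formulas for angle structures}\label{s:def}

Throughout, a \emph{planar graph} $G=(V,E,F)$ is a connected graph with at least one edge, embedded in $\R^2$ so that compact sets meet only finitely many edges. Loops and multiple edges are allowed unless $G$ is called \emph{simple}. The faces are the closures of the components of $\R^2\setminus G$. Each face $f$ has a boundary walk, closed or two-sided infinite, which keeps $f$ on its left. Its length is the degree $|f|$. The faces of finite degree are called \emph{finite} and form the set $\Ff$. If $G$ is infinite, these are the bounded faces.

A \emph{corner} is a sector between two consecutive edge ends at a vertex. Thus, a corner of multiplicity $m$ in the sense of \cite{K1} counts as $m$ corners. A corner $c$ has a vertex $v_c$ and a face $f_c$. We write $C$ for the set of corners and $C_z$ for the corners of $z\in V\cup F$, so that $|C_z|$ is the degree $|z|$. The corner, vertex and face curvatures are
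$$\ka_C(c)=\frac1{|v_c|}-\frac12+\frac1{|f_c|},\quad \ka_V(v)=\sum_{c\in C_v}\ka_C(c),\quad \ka_F(f)=\sum_{c\in C_f}\ka_C(c),$$
where $f\in\Ff$ and $1/\infty=0$. The curvature of a finite set is the sum over its elements. For finite $W\subseteq V$ and $F'\subseteq\Ff$, we let $\ka_C(W,F')$ be the sum of $\ka_C(c)$ over all $c$ with $v_c\in W$ and $f_c\in F'$. Connectedness of $W$ refers to $G$, and connectedness of $F'$ refers to the dual graph.

An \emph{extended edge} is a maximal path with at least two edges whose inner vertices have degree two. It is \emph{regular} if both its faces have infinite degree. Following \cite{KP2,K1}, an infinite planar graph is \emph{locally tessellating} if
\begin{itemize}
\item[(T1)] each edge lies in two different faces,
\item[(T2*)] the intersection of two different faces is empty, a vertex, an edge or a regular extended edge,
\item[(T3*)] each face is bounded by a cycle or by a two-sided infinite path.
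\end{itemize}
We call $G$ \emph{reduced} if all faces have degree at least three, all vertices have degree at least two, and all vertices of finite faces have degree at least three.

An \emph{angle structure} is a function $a:C\to[0,1/2]$, where the full angle is normalized to $1$. We put $a(v_c,c)=a(c)$ and $a(f_c,c)=1/2-a(c)$, and define
$$\ka_a(z)=1-\sum_{c\in C_z}a(z,c),\qquad z\in V\cup\Ff.$$
Let $G$ be reduced. For $a(c)=1/2-1/|f_c|$, the function $\ka_a$ equals $\ka_V$ on $V$ and vanishes on $\Ff$. For $a(c)=1/|v_c|$, it vanishes on $V$ and equals $\ka_F$ on $\Ff$.

The \emph{radial graph} $R$ of an infinite planar graph is the bipartite graph whose \emph{nodes} are the elements of $V\cup F$ and whose edges are the corners. We draw it by placing a point in each face and joining it to the corners of that face. This can be done so that each edge of $G$ is the diagonal of a compact \emph{quadrangle}, which is bounded by a closed walk of length four in $R$. If a cycle of $R$ passes through an unbounded face, it cuts off a bounded sector, and the rest of that face lies outside the cycle. Hence, every cycle of $R$ bounds a disc made up of finitely many quadrangles, and the nodes inside belong to $V\cup\Ff$.

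For a cycle $Z$ of $G$ or of $R$, let $X(Z)$ be the set of vertices and faces inside $Z$, not counting the vertices or nodes of $Z$ itself. For $z$ on $Z$, let $C_z^Z$ be the set of corners of $z$ that lie strictly inside $Z$.

\begin{Proposition}[Gauss-Bonnet formulas]\label{p:GB}
Let $a$ be an angle structure.
\begin{itemize}
\item[(1.)] If $G$ is finite, then $\ka_a(V\cup F)=2$.
\item[(2.)] If $G$ is infinite and $Z$ is a cycle of $G$, then
$$\ka_a(X(Z))+\sum_{v\in Z}\Big(\frac12-\sum_{c\in C_v^Z}a(c)\Big)=1.$$
\item[(3.)] If $G$ is infinite and $Z$ is a cycle of $R$, then
$$\ka_a(X(Z))=1-\frac{|Z|}4+\sum_{z\in Z}\sum_{c\in C_z^Z}a(z,c).$$
\end{itemize}
\end{Proposition}

\begin{proof}
Each corner satisfies $a(v_c,c)+a(f_c,c)=1/2$. In (1.), the sum is therefore $|V|+|F|-|C|/2=|V|+|F|-|E|=2$.

In (2.), let $m$ edges of $G$ lie strictly inside $Z$. Then there are $2m+|Z|$ corners inside $Z$, and Euler's formula gives $|X(Z)|=m+1$. So the left hand side equals $|X(Z)|-(2m+|Z|)/2+|Z|/2=1$.

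In (3.), let $m$ edges of $R$ and $N$ quadrangles lie inside $Z$. From $4N=2m+|Z|$ and $|X(Z)|-m+N=1$ we get
\begin{equation}\label{e:count}
m-2|X(Z)|=\frac{|Z|}2-2.
\end{equation}
Since $\ka_a(X(Z))=|X(Z)|-m/2+\sum_{z\in Z}\sum_{c\in C_z^Z}a(z,c)$, the claim follows.
\end{proof}

\section{The sharp threshold for the local tessellating property}\label{s:threshold}

\begin{Thm}\label{t:threshold}
Let $G$ be a reduced planar graph. Assume that one of the conditions
\begin{itemize}
\item[(a.)] $\ka_C(W,F')<2/3$,
\item[(b.)] $\ka_V(W)<1/3$,
\item[(c.)] $\ka_F(F')\le1/3$
\end{itemize}
holds for all finite connected sets $W\subseteq V$ and $F'\subseteq\Ff$. Then $G$ is infinite and locally tessellating. None of the three constants can be increased, and equality cannot be allowed in \textup{(a.)} or \textup{(b.)}.
\end{Thm}

\begin{Remark}
(a.) In particular, it suffices that $\sum_{v\in V}\max\{\ka_V(v),0\}<1/3$, and similarly for faces and corners.

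(b.) The theorem contains \cite[Theorem~1]{K1}. Indeed, $\ka_C\le0$ implies directly that $G$ is reduced. The condition $\ka_V\le0$ gives the requirements on the vertex degrees, and simplicity then gives $|f|\ge3$. The condition $\ka_F\le0$ gives $|f|\ge3$, and in this case the requirements on the vertex degrees are assumed in \cite{K1}.
\end{Remark}

The plan is to express the failure of the tessellating property by a short cycle of $R$ and to apply Proposition~\ref{p:GB} to an innermost such cycle. We call a cycle of $R$ \emph{degenerate} if it has length two, or if it has length four and $X(Z)$ contains a face.

\begin{Lemma}\label{l:deg}
Let $G$ be an infinite planar graph.
\begin{itemize}
\item[(1.)] If $G$ is reduced and $R$ has no degenerate cycle, then $G$ is locally tessellating.
\item[(2.)] If $G$ is locally tessellating, then $R$ has no degenerate cycle, and no vertex inside a $4$-cycle of $R$ lies on a finite face.
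\end{itemize}
\end{Lemma}

\begin{proof}
(1.) As $R$ has no multiple edges, no face has two corners at the same vertex. This gives (T3*). It also gives (T1), since all vertex degrees are at least two.

Let two faces $f\ne g$ share vertices $x\neq y$. The cycle $(x,f,y,g)$ encloses no face. Hence, the enclosed edges of $G$ lie in $f\cap g$, the enclosed vertices have degree two, and $x$ and $y$ each meet exactly one enclosed edge. So these edges form a path from $x$ to $y$, and $f\cap g$ is connected. It is not a cycle, because then $G$ would be this cycle. Thus, $f\cap g$ is a path. At an inner vertex, its two edges bound the only corner of $f$ and the only corner of $g$, so this vertex has degree two. At an end vertex the degree is larger, as otherwise the path would continue. Therefore, $f\cap g$ is an edge or an extended edge, and the latter is regular since $G$ is reduced.

(2.) By (T3*), $R$ has no multiple edges. Let $(x,f,y,g)$ be a $4$-cycle. By (T2*), $f\cap g$ contains a path from $x$ to $y$ which is an edge or part of a regular extended edge. The quadrangles of its edges form the disc bounded by the cycle. This proves both claims.
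\end{proof}

\begin{Lemma}\label{l:min}
Let $G$ be infinite and reduced, and let $Z$ be a degenerate cycle that encloses as few quadrangles as possible. Then $Z=(x,f,y,g)$ has length four, and each of its nodes is joined to $X(Z)$. The sets $W=X(Z)\cap V$ and $F'=X(Z)\cap F$ are non-empty and connected, and $|v|\ge3$ for $v\in W$. Moreover, for every angle structure $a$,
\begin{equation}\label{e:key}
\ka_a(W)+\ka_a(F')=\sum_{c\in A}a(c)+\sum_{c\in B}\Big(\frac12-a(c)\Big),
\end{equation}
where $A$ is the set of corners joining $x$ or $y$ to $F'$, and $B$ is the set of corners joining $f$ or $g$ to $W$. In particular, $|A|,|B|\ge2$.
\end{Lemma}

\begin{proof}
Let $D$ be the closed disc bounded by $Z$. By minimality, no two edges of $R$ in $D$ are parallel, except for the two edges of $Z$ if $|Z|=2$. In particular, $Z$ has no chord. We start with two observations.

\emph{Each quadrangle in $D$ has four distinct nodes.} Suppose that its boundary walk is $(z_1,z_2,z_1,z_4)$. Since $R$ has no node of degree one, the two edges at $z_2$ are distinct and parallel, so they form $Z$. The same holds at $z_4$. This is impossible, since an edge of $Z$ has only one side in $D$.

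\emph{A $4$-cycle in $D$ through a face $h\in F'$ bounds a single quadrangle.} By minimality it encloses no face. An enclosed vertex would therefore have degree two and lie on the finite face $h$, which is excluded. As the cycle has no chord either, the claim follows.

Suppose that $Z$ consists of two edges $c,c'$ joining $x$ and $f$. The quadrangle in $D$ along $c$ has nodes $x,f,u,h$ with $u\in W$ and $h\in F'$. Replacing $c$ by $c'$ gives a $4$-cycle through $h$ that bounds the rest of $D$. It bounds a single quadrangle, so $|h|=2$, a contradiction. Hence, $Z=(x,f,y,g)$ and $F'\neq\emptyset$. Next, we claim:
\begin{itemize}
\item[(O1)] No $h\in F'$ is joined to both $x$ and $y$.
\item[(O2)] No $u\in W$ is joined to both $f$ and $g$.
\end{itemize}
If (O1) fails, then the path $(x,h,y)$ splits $D$ into two single quadrangles, and again $|h|=2$. If (O2) fails, then $(f,u,g)$ splits $D$ into two smaller discs bounded by $4$-cycles. One of them contains a face of $F'$, contrary to minimality.

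If $x$ had no edge inside $Z$, then the quadrangle in $D$ at $x$ would have nodes $f,x,g,u$. Here $u\ne y$, since $D$ is not a single quadrangle, so (O2) is violated. The same argument applies to $y$, and with (O1) to $f$ and $g$. So every node of $Z$ is joined to $X(Z)$, and $W\neq\emptyset$. By (O2), each $v\in W$ lies on a face of $F'$, whence $|v|\geq3$. Formula \eqref{e:key} is now Proposition~\ref{p:GB}.(3.).

It remains to prove connectedness. For $h\in F'\cup\{f,g\}$, let $W_h$ be the set of neighbors of $h$ in $W$. These vertices are consecutive on the boundary of $h$. For $h\in F'$ this follows from (O1), and for $f$ and $g$ from the absence of chords. So $W_h$ is connected. If $h$ and $h'$ lie on a common quadrangle in $D$, then by (O1) the two vertices of this quadrangle are not $x$ and $y$, so $W_h\cap W_{h'}\ne\emptyset$. Any two quadrangles in $D$ are linked by a chain of quadrangles in which consecutive ones share an edge of $R$, and thus a face. Therefore, $W=\bigcup_hW_h$ is connected. Exchanging the roles of vertices and faces and using (O2), we see that $F'$ is connected.
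\end{proof}

\begin{Example}
(1.) Take the $p$-regular tree with $p\ge5$, and replace one edge $xy$ by two triangles $xuu'$ and $yuu'$. The resulting graph is simple and reduced. It violates (T2*), since two unbounded faces intersect in $\{x,y\}$. The only positively curved corners are the four corners of the triangles at $u$ and $u'$, each with curvature $1/6$. The only positively curved vertices are $u$ and $u'$, each with curvature $1/6$. The only finite faces are the two triangles, each with curvature $1/6+1/(p+1)$.

(2.) No positive pointwise bound can replace (b.). Draw the prism over an $n$-gon with an $n$-gon as its outer face, and join one outer vertex to the root of an infinite binary tree. This graph is reduced and satisfies $\ka_V\le1/n$, but it violates (T3*).
\end{Example}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
If $G$ is finite, then $\ka_C(V,F)=\ka_V(V)=\ka_F(F)=2$ by Proposition~\ref{p:GB}.(1.), and all three conditions fail.

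Suppose that $G$ is infinite and not locally tessellating. By Lemma~\ref{l:deg}, there is a degenerate cycle. Let $W,F',A,B$ be as in Lemma~\ref{l:min}. We have $|f_c|\ge3$ for $c\in A$ and $|v_c|\geq3$ for $c\in B$. Applying \eqref{e:key} with $a(c)=1/2-1/|f_c|$ and with $a(c)=1/|v_c|$ gives
\begin{align*}
\ka_V(W)&=\sum_{c\in A}\Big(\frac12-\frac1{|f_c|}\Big)+\sum_{c\in B}\frac1{|f_c|}\ge\frac13,\\
\ka_F(F')&=\sum_{c\in A}\frac1{|v_c|}+\sum_{c\in B}\Big(\frac12-\frac1{|v_c|}\Big)>\frac13.
\end{align*}
Each corner at a vertex of $W$ either lies in a face of $F'$ or belongs to $B$. Hence,
\begin{align*}
\ka_C(W,F')&=\ka_V(W)-\sum_{c\in B}\ka_C(c)\\
&=\sum_{c\in A}\Big(\frac12-\frac1{|f_c|}\Big)+\sum_{c\in B}\Big(\frac12-\frac1{|v_c|}\Big)\ge\frac23.
\end{align*}
So all three conditions fail again.

In Example (1.), the suprema of the quantities in (a.), (b.) and (c.) are $2/3$, $1/3$ and $1/3+2/(p+1)$. Since $p$ is arbitrarily large, this proves optimality.
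\end{proof}

\section{Characterization of locally tessellating graphs by curvature}\label{s:char}

The vertex and the face curvature arise from two particular angle structures. If all angle structures are admitted, Keller's theorem becomes an equivalence.

\begin{Thm}\label{t:char}
A planar graph is infinite and locally tessellating if and only if it has an angle structure $a$ such that $\ka_a\le0$ on $V\cup\Ff$ and $0<a(c)<1/2$ for all corners $c$ of finite faces.
\end{Thm}

We construct the angles with the marriage theorem. For $X\subseteq V\cup\Ff$, we write $C(X)=\bigcup_{z\in X}C_z$.

\begin{Lemma}\label{l:Hall}
Let $G$ be infinite and locally tessellating, and let $X\subseteq V\cup\Ff$ be finite. Then $|C(X)|\ge2|X|$. The inequality is strict if $C(X)$ contains a corner of a finite face.
\end{Lemma}

\begin{proof}
The function $\varphi(X)=|C(X)|-2|X|$ is additive over the components of $X$ in $R$. So we may assume that $X$ is non-empty and connected in $R$. The quadrangles meeting $X$ form a compact neighborhood of the subgraph induced by $X$, and the frontier of this neighborhood is a finite subgraph of $R$. Hence, some cycle $Z$ of $R$ satisfies $X\subseteq X(Z)$. Choose one that encloses as few quadrangles as possible.

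No path inside $Z$ that avoids $X$ joins two distinct nodes of $Z$, since it would cut off a smaller disc containing $X$. Thus, $Z$ has no chord, and each component $Y$ of $X(Z)\setminus X$ is joined to at most one node of $Z$. A simple bipartite planar graph with $n\geq1$ nodes has at most $2n-2$ edges. It follows that $|C(Y)\setminus C(X)|\le2|Y|$. Summing over the components and using \eqref{e:count}, we obtain
$$\varphi(X)\ge\varphi(X(Z))=\frac{|Z|}2-2.$$
By Lemma~\ref{l:deg}.(2.), we have $|Z|\ge4$, and $|Z|=4$ is possible only if $C(X)$ contains no corner of a finite face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Let $a$ be as in the statement. By Proposition~\ref{p:GB}.(1.), $G$ is infinite. Since $a(z,c)\le1/2$, with strict inequality for corners of finite faces, $\ka_a\le0$ implies that $G$ is reduced. If there were a degenerate cycle, then the right hand side of \eqref{e:key} would be positive, because the corners in $A$ belong to finite faces. So $G$ is locally tessellating by Lemma~\ref{l:deg}.

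Conversely, let $G$ be infinite and locally tessellating. By (T1), all vertex degrees are at least two, so $a\equiv1/2$ works if there are no finite faces. Otherwise, fix a corner $b$ of a finite face. By M.~Hall's theorem \cite{H}, a family of finite sets has distinct representatives if any $k$ of its members together contain at least $k$ elements. By Lemma~\ref{l:Hall}, this applies to the family consisting of two copies of $C_z\setminus\{b\}$ for each $z\in V\cup\Ff$. Hence, each $z$ can choose two of its corners so that no corner is chosen twice and $b$ is not chosen.

Let $a_b$ be $1/2$ on the corners chosen by their vertex, $0$ on those chosen by their face, and $1/4$ on all others. Then $a_b(z,c)=1/2$ for both corners $c$ chosen by $z$, so $\ka_{a_b}\le0$. Moreover, $a_b(b)=1/4$. There are countably many $b$, and any convex combination of the $a_b$ with positive coefficients has the required properties.
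\end{proof}

\begin{Remark}
The proof shows that every infinite locally tessellating graph is reduced. So this assumption in Theorem~\ref{t:threshold} is necessary.
\end{Remark}

\section{Geometric applications: volume comparison}\label{s:comp}

Fix integers $p,q\ge3$ with $1/p+1/q\le1/2$. We write $d$ for the graph distance and $S_n^G(o)$ for the sphere of radius $n$ about $o$ in $G$. A \emph{geodesic} is a shortest walk between its end points.

\begin{Thm}\label{t:comp}
Let $G$ be a simple planar graph with $|v|\le p$ and $|f|\le q$ for all vertices and faces. Let $G'$ be a planar graph with $|v|\ge p$ and $q\le|f|\le\infty$ for all vertices and faces. Then, for all $o\in V$ and $o'\in V'$, there is an injective map $\Phi:V\to V'$ with
$$d(o',\Phi(v))=d(o,v)\qquad\text{for all }v\in V.$$
Consequently, for all $n\ge0$,
$$|S_n^G(o)|\le|S_n^{G_{p,q}}|\le|S_n^{G'}(o')|.$$
\end{Thm}

The idea is to follow in $G'$ the turning instructions of a geodesic of $G$. We measure turning as if all faces were regular $q$-gons, that is, with the constant angle
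$$\theta=\frac12-\frac1q\ge\frac1p.$$
Let $P=(v_0,\ldots,v_n)$ be a walk without backtracking in a simple graph. For $0<i<n$, let $l_i\ge1$ be the number of clockwise steps at $v_i$ from the edge $v_iv_{i-1}$ to the edge $v_iv_{i+1}$. Then $l_i$ corners of $v_i$ lie to the left of $P$, and $r_i=|v_i|-l_i$ lie to the right. The \emph{left} and \emph{right turning} of $P$ are
$$T_l(P)=\sum_{i=1}^{n-1}\Big(\frac12-\theta l_i\Big),\qquad T_r(P)=\sum_{i=1}^{n-1}\Big(\frac12-\theta r_i\Big).$$
We write $|P|=n$ and $P[j,k]=(v_j,\ldots,v_k)$.

\subsection{Parallel walks}

Let $Q=(v_0,\ldots,v_n)$, $n\geq1$, be a geodesic in a simple planar graph. The edges that leave an inner vertex of $Q$ on the left are called \emph{rungs}. There are $m=\sum_i(l_i-1)$ of them. Let $w_1,\ldots,w_m$ be their far end points, in the order in which the rungs occur along $Q$. These do not lie on $Q$, since a geodesic in a simple graph has no chord. Put $w_0=v_0$ and $w_{m+1}=v_n$.

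The rungs cut the left side of $Q$ into walks $\sigma_0,\ldots,\sigma_m$, where $\sigma_t$ runs from $w_t$ to $w_{t+1}$ along the boundary walk of a face $f_t$. We call $f_0,\ldots,f_m$ the \emph{faces along the left side of} $Q$.

\begin{Lemma}\label{l:parallel}
If $f_0,\ldots,f_m$ are finite, then their boundaries contain a walk $Q^*$ from $v_0$ to $v_n$ with
$$|Q^*|-|Q|=2q\big(\theta-T_l(Q)\big)+\sum_{t=0}^m(|f_t|-q).$$
The first edge of $Q^*$ is the counterclockwise successor of $v_0v_1$ at $v_0$. The mirror statement holds for the right side.
\end{Lemma}

\begin{proof}
The walk $\sigma_t$ uses no directed edge twice, so $|\sigma_t|\le|f_t|$. The rest of the boundary walk of $f_t$, traversed backwards, leads from $w_t$ to $w_{t+1}$. Let $Q^*$ be the concatenation of these walks. The first of them is non-empty, as $w_1\ne w_0$, and it starts with the stated edge.

Together, the $\sigma_t$ traverse each edge of $Q$ once and each rung twice. Hence, $|Q^*|=\sum_t|f_t|-n-2m$, that is,
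$$|Q^*|-|Q|=(q-2)(m+1)-2(n-1)+\sum_t(|f_t|-q).$$
It remains to note that $2q\theta=q-2$ and $2qT_l(Q)=2(n-1)-(q-2)m$.
\end{proof}

We call $Q^*$ the left (or right) \emph{parallel} of $Q$. Since $|Q^*|\ge|Q|$ and all faces of $G$ have degree at most $q$, we obtain the following.

\begin{Lemma}\label{l:upper}
Every geodesic $Q$ in $G$ satisfies $T_l(Q)\le\theta$. In the case of equality, its left parallel is also a geodesic. The same holds for the right side.
\end{Lemma}

\subsection{A criterion for geodesics}

We turn to $G'$. It satisfies $\ka_C\le0$, so it is infinite and locally tessellating by Theorem~\ref{t:threshold}. For the angle structure $a\equiv\theta$, we have
$$\ka_a(v)=1-\theta|v|\le0\qquad\text{and}\qquad\ka_a(f)=1-\frac{|f|}q\le0.$$
By Proposition~\ref{p:GB}.(2.), there is no cycle of length one or two, so $G'$ is simple.

Let two paths $P,Q$ from $x$ to $y\neq x$ form a cycle bounding a disc $D$. We write $T_D$ for the turning on the side of $D$, and $n_x,n_y\ge1$ for the numbers of corners of $x,y$ in $D$. Proposition~\ref{p:GB}.(2.) gives
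\begin{equation}\label{e:bigon}
T_D(P)+T_D(Q)\ge\theta(n_x+n_y)+\frac1q\sum_{f\subseteq D}(|f|-q).
\end{equation}

\begin{Lemma}\label{l:bigon}
In this situation, let $Q$ be a geodesic and $Q^*$ its parallel on the side of $D$. Then
$$T_D(P)\ge\theta+\frac{|Q^*|-|Q|}{2q}\ge\theta.$$
\end{Lemma}

\begin{proof}
We may assume that $D$ lies to the left of $Q=(v_0,\ldots,v_n)$, and we use induction on the number of faces in $D$. The faces $f_0,\ldots,f_m$ along the left side of $Q$ lie in $D$. We claim that they are distinct.

Suppose that $f_t=f_{t'}=f$ with $t<t'$. Then $\sigma_t$ ends with a rung at some $v_i$, and $\sigma_{t'}$ begins with a rung at some $v_{i'}$. As $f$ has at most one corner at each vertex, $i<i'$. Join the corners of $f$ at $v_i$ and $v_{i'}$ by a simple curve in the interior of $f$. Together with $Q[i,i']$, it bounds a disc $\Delta\subseteq D$ which contains the last rung of $\sigma_t$.

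Follow the boundary cycle of $f$ from $v_i$ along this rung until it first returns to $Q$. This path $P_1$ stays in $\Delta$, so it ends at some $v_j$ with $i<j\le i'$. The paths $P_1$ and $Q[i,j]$ bound a disc $D_1\subseteq\Delta$. It does not contain $f$, and so it has fewer faces than $D$. At each inner vertex of $P_1$, all corners but one lie in $D_1$. Since $1/2-\theta(p-1)\le\theta-1/2<0$, we get $T_{D_1}(P_1)\le0$. This contradicts the induction hypothesis and proves the claim.

Now \eqref{e:bigon} and Lemma~\ref{l:parallel} yield
$$2q\big(T_D(P)-\theta\big)\ge2q\big(\theta-T_l(Q)\big)+2\sum_{t=0}^m(|f_t|-q)\ge|Q^*|-|Q|.\qedhere$$
\end{proof}

\begin{Lemma}\label{l:straight}
Consider a walk without backtracking in $G'$. If all its subwalks satisfy $T_l\le\theta$ and $T_r\le\theta$, then it is a geodesic.
\end{Lemma}

\begin{proof}
If the walk repeats a vertex, then some subwalk runs once around a cycle. By Proposition~\ref{p:GB}.(2.), its turning towards the inside is at least $1/2+\theta$, which is excluded. So the walk is a path.

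Suppose that it is not a geodesic, and let $P$ be a shortest subpath that is not a geodesic, say from $x$ to $y$. By minimality, no geodesic from $x$ to $y$ meets an inner vertex of $P$. Choose such a geodesic $Q$ for which the disc $D$ bounded by $P$ and $Q$ has as few faces as possible. The parallel $Q^*$ on the side of $D$ lies in $D$ and differs from $Q$. If it were a geodesic, it would bound a smaller disc with $P$. Hence, $|Q^*|>|Q|$, and Lemma~\ref{l:bigon} gives $T_D(P)>\theta$, a contradiction.
\end{proof}

\subsection{Growth of distance spheres}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
Number the edges at $o$ clockwise by $1,\ldots,|o|$, and likewise those at $o'$. The \emph{code} of a geodesic $P$ of length $n\geq1$ starting at $o$ is $(s(P),l_1,\ldots,l_{n-1})$, where $s(P)$ is the number of its first edge. The code determines $P$. For $v\ne o$, let $P_v$ be the geodesic from $o$ to $v$ with the lexicographically smallest code.

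Since $s(P_v)\le p$ and $1\le l_i\le p-1$, there is a unique walk $P_v'$ in $G'$ that starts at $o'$ and has the same code, and it does not backtrack. Let $\Phi(v)$ be its end point, and put $\Phi(o)=o'$. In passing from $P_v$ to $P_v'$, the $l_i$ are unchanged and the $r_i$ do not decrease. So Lemma~\ref{l:upper} gives, for all $j<k$,
\begin{equation}\label{e:transfer}
\begin{split}
T_l(P_v'[j,k])&=T_l(P_v[j,k])\le\theta,\\
T_r(P_v'[j,k])&\le T_r(P_v[j,k])\le\theta.
\end{split}
\end{equation}
By Lemma~\ref{l:straight}, $P_v'$ is a geodesic. Hence, $d(o',\Phi(v))=d(o,v)$.

Suppose that $\Phi(u)=\Phi(v)$ with $u\ne v$. Then $P_u'$ and $P_v'$ are distinct geodesics with the same end points. So there are $j<k$ such that $P_u'[j,k]$ and $P_v'[j,k]$ bound a disc $D$. Exchanging $u$ and $v$ if necessary, we may assume that $D$ lies to the left of $P_u'$ and to the right of $P_v'$. Comparing \eqref{e:bigon} with \eqref{e:transfer}, we find
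$$T_l(P_u[j,k])=T_r(P_v[j,k])=\theta,$$
and $D$ has exactly one corner at the $j$-th vertex of the two paths. By Lemma~\ref{l:upper}, the left parallel of $P_u[j,k]$ and the right parallel of $P_v[j,k]$ are geodesics in $G$.

Replace $P_u[j,k]$ in $P_u$ by its left parallel. This gives another geodesic from $o$ to $u$. If $j\ge1$, it lowers $l_j$ by one and keeps the earlier entries of the code. If $j=0$ and $s(P_u)>1$, it lowers the first entry. Both contradict the choice of $P_u$. Thus, $j=0$ and $s(P_u)=1$.

As $D$ has only one corner at $o'$, the first edge of $P_v'$ is the counterclockwise successor of the edge with number $1$. So $s(P_v)=|o'|\ge p\ge|o|$, which forces $s(P_v)=|o|=p$. The right parallel of $P_v[0,k]$ then starts with the edge with number $1$, which contradicts the choice of $P_v$. Therefore, $\Phi$ is injective.

The inequalities for the spheres follow by applying this to the pairs $(G,G_{p,q})$ and $(G_{p,q},G')$.
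\end{proof}

For an infinite graph, let $\mu=\limsup_{n\to\infty}\frac1n\log|S_n(o)|$. If the degrees are bounded, this is also the exponential growth rate of the volume of balls. We put $x_{p,q}=e^{\mu(G_{p,q})}$. This is an explicit algebraic number smaller than $p-1$, see \cite{CW,KP2}.

\begin{Corollary}\label{c:growth}
Let $G$ and $G'$ be as in Theorem~\ref{t:comp}, with $G$ infinite. Then
$$\mu(G)\le\log x_{p,q}\le\mu(G').$$
\end{Corollary}

\begin{Remark}
(a.) The first inequality contains the conjecture of \cite{KP1}. We assume nothing about the cut locus of $G$ or the sign of its curvature, and $G$ need not be locally tessellating. Both inequalities are attained by $G_{p,q}$.

(b.) The lower bound in \cite[Theorem~5]{K1} is stated in terms of the vertex curvature instead of the minimal degrees. Corollary~\ref{c:growth} does not supersede it.
\end{Remark}

\section{An application in spectral theory}\label{s:spec}

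The normalized Laplacian acts on $\ell^2(V,|\cdot|)$ by
$$(\widetilde\Delta\varphi)(v)=\frac1{|v|}\sum_{w\sim v}(\varphi(v)-\varphi(w)).$$
Fujiwara \cite{F} proved that $\inf\sigma_{\mathrm{ess}}(\widetilde\Delta)\le1-2e^{\mu/2}/(1+e^{\mu})$ for infinite connected graphs of bounded degree. The right hand side increases with $\mu\ge0$. So Corollary~\ref{c:growth} gives the following bound, which was obtained in \cite{KP2} for tessellations of constant face degree without cut locus.

\begin{Corollary}\label{c:spec}
Let $p,q\ge3$ be integers with $1/p+1/q\le1/2$. Let $G$ be an infinite simple planar graph with $|v|\le p$ and $|f|\le q$ for all vertices and faces. Then
$$\inf\sigma_{\mathrm{ess}}(\widetilde\Delta)\le1-\frac{2\sqrt{x_{p,q}}}{1+x_{p,q}}.$$
\end{Corollary}

\end{document}
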